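\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cx}{\leq_{\mathrm{cx}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Gaussian domination of martingales in the convex order with application to the comparison of Rademacher and Gaussian sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Gaussian comparison behind the Hoeffding--Azuma inequality holds for every convex function, in every dimension, once the covariance $\Sigma$ of the Gaussian vector is increased by a term of order $I+\log(I+\Sigma)$. This replaces the classical multiplicative loss $\pi/2$ by an additive logarithmic one. The logarithm is necessary: in dimension one and for symmetric ranges, the smallest admissible variance is $T+\big(\frac{1}{3\sqrt{2\pi e}}+o(1)\big)\log T$, where $T$ is the variance proxy. As an application, we prove that the best constant in the convex comparison of a vector-valued Rademacher sum with its Gaussian counterpart tends to one if and only if the largest leverage score tends to zero, whatever the dimension.
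\end{abstract}

\section{Introduction}

Let $(\FF_k)_{0\le k\le n}$ be a filtration, let $\Sigma$ be a non-random positive semidefinite $d\times d$ matrix and consider the final value
\[
M=\sum_{k=1}^n \xi_k v_k
\]
of a martingale in $\RR^d$, where
\begin{itemize}
\item $v_k\in\RR^d$ is $\FF_{k-1}$-measurable, $\|v_k\|\le1$ and $\sum_{k=1}^n v_kv_k^T\preceq\Sigma$ almost surely;
\item $\xi_k\in\RR$ is $\FF_k$-measurable, $\EE[\xi_k\mid\FF_{k-1}]=0$ and $|\xi_k-c_k|\le1$ for some $\FF_{k-1}$-measurable $c_k$.
\end{itemize}
We say that the ranges are symmetric when one can take $c_k=0$ for all $k$. The basic example is a Rademacher sum, in which the $v_k$ are non-random and the $\xi_k$ are independent signs. Writing $N(\Sigma)$ for a centered Gaussian vector with covariance $\Sigma$, the Hoeffding--Azuma inequality \cite{Hoeffding,Azuma} rests on the bound
\begin{equation}\label{eq:comparison}
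\EE[\phi(M)]\le\EE[\phi(N(\Sigma))]
\end{equation}
for the functions $\phi(x)=e^{\langle\theta,x\rangle}$. Sharper inequalities have been obtained by enlarging this class of functions. In dimension one and for non-random $v_k$, (\ref{eq:comparison}) holds for $\phi(x)=(x-a)_+^3$ when the ranges are symmetric \cite{Eaton,Pinelis94}, and for $\phi(x)=(x-a)_+^5$ in general \cite{Pinelis06}.

In higher dimension, the functions of interest are typically norms or maxima of linear forms, of which one only knows that they are convex. Let us write $X\cx Y$ when $\EE[\phi(X)]\le\EE[\phi(Y)]$ for every convex $\phi:\RR^d\to\RR$. Two vectors with the same covariance are comparable in this order only if they have the same law, so the Gaussian vector has to be enlarged. The classical way to do so is a dilation: for symmetric ranges,
\begin{equation}\label{eq:classical}
M\cx N\Big(\frac\pi2\,\Sigma\Big).
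\end{equation}
This follows from Jensen's inequality, see Chapter 4 of \cite{LT} for Rademacher sums, and the argument applies step by step to predictable vectors. More generally, every subgaussian vector is dominated in the convex order by a universal multiple of a standard Gaussian vector \cite{vH}.

The factor $\pi/2$ is attained for $n=1$, but (\ref{eq:classical}) does not improve when the steps are small compared with $\Sigma$. Yet a continuous martingale whose bracket is bounded by $\Sigma$ is dominated by $N(\Sigma)$ with no loss at all, as one sees by adding a Gaussian vector carrying the unused covariance. Rates in the Central Limit Theorem, such as the recent dimension-free Wasserstein bounds of \cite{FSWW,Ruan} for independent summands, do not bridge this gap. Their error is additive and depends on the Lipschitz constant of $\phi$, whereas the convex order also involves functions which vanish outside of the far tails.

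One is thus led to ask how much covariance must be added to $\Sigma$ for (\ref{eq:comparison}) to hold for all convex functions. We have not seen this question stated in print, and we know of no bound improving on (\ref{eq:classical}) uniformly in the dimension, even for Rademacher sums.

Our approach replaces the steps by Gaussian ones, starting from the last. If $u$ is the convolution of $\phi$ with a Gaussian measure of covariance $C$, replacing a sign in the direction $v$ produces an error governed by the fourth derivative $D_v^4u$, which has no sign. However, for any matrix $A$ such that $AC+CA^T=vv^T$, the convexity of $\phi$ yields
\begin{equation}\label{eq:idea}
D_v^4u\ge-4\langle\nabla^2u,ACA^T\rangle ,
\end{equation}
so that the error can be paid for by adding a multiple of $ACA^T$ to the covariance. This is an infinitesimal comparison between a Gaussian measure and a Gaussian mixture, a topic studied in \cite{JP}. The obvious choice $A=vv^TC^{-1}/2$ leads to a total cost which can grow with the dimension. Instead, we construct $A$ so that $ACA^T$ is bounded by the derivative of the matrix logarithm at $C$ in the direction $vv^T$. The costs then telescope, in whichever order the vectors come, and we obtain the following.

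\begin{theorem}\label{thm:main}
For any $d$ and $n$, any martingale as above satisfies
\[
M\cx N\big(\Sigma+5I+70\log(I+\Sigma/5)\big).
\]
If the ranges are symmetric, then
\[
M\cx N\big(\Sigma+I+3\log(I+\Sigma)\big).
\]
\end{theorem}

The numerical constants are not optimized, but the logarithm cannot be removed. For $T>0$, let $\tau(T)$ be the infimum of the $\tau$ such that $M\cx N(\tau)$ for every $n$ and every martingale as above with $d=1$, $\Sigma=T$ and symmetric ranges.

\begin{theorem}\label{thm:sharp}
As $T$ goes to infinity,
\[
\tau(T)=T+(\kappa+o(1))\log T,\qquad\kappa=\frac{1}{3\sqrt{2\pi e}}.
\]
\end{theorem}

Running one-dimensional martingales along an eigenvector of $\Sigma$ shows that the added covariance in Theorem~\ref{thm:main} has the optimal order in every eigendirection whose eigenvalue is large. Through the Doob martingale, Theorem~\ref{thm:main} also gives a convex form of the bounded differences inequality. If a function $f$ of independent variables changes by at most $b_k\le2$ when its $k$-th argument changes, and $T=\frac14\sum_kb_k^2$, then
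\[
f-\EE[f]\cx N\big(T+5+70\log(1+T/5)\big).
\]

Let us finally return to Rademacher sums. Given non-random vectors $v_1,\dots,v_n$ spanning $\RR^d$, of any length, let $\Sigma=\sum_kv_kv_k^T$ and let
\[
\ell=\max_k\,\langle v_k,\Sigma^{-1}v_k\rangle\in(0,1]
\]
be the largest leverage score. Let $\Lambda$ be the infimum of the $\lambda$ such that $\sum_k\eps_kv_k\cx N(\lambda\Sigma)$, where the $\eps_k$ are independent signs.

\begin{corollary}\label{cor:leverage}
In any dimension,
\[
1+\frac{\ell^2}{20}\le\Lambda\le1+\ell+3\ell\log\Big(1+\frac1\ell\Big).
\]
In particular, $\Lambda\to1$ if and only if $\ell\to0$.
\end{corollary}

The condition $\ell\to0$ is Huber's condition for the asymptotic normality of all one-dimensional marginals \cite{Huber}. It thus suffices for an asymptotically lossless Gaussian upper bound on all convex functionals. When all leverage scores are equal, $\ell=d/n$, and the dimension only needs to be $o(n)$. There are examples with $\Lambda\ge1+\ell/20$. The martingales behind Theorem~\ref{thm:sharp} choose their steps adaptively, and we do not determine whether the logarithm is needed for non-random vectors.

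Section~\ref{sec:notations} fixes the notations. Section~\ref{sec:derivatives} establishes a strengthened form of (\ref{eq:idea}), from which Theorem~\ref{thm:main} is derived in Section~\ref{sec:domination}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp} and Corollary~\ref{cor:leverage} in Section~\ref{sec:rademacher}. The proofs of three one-dimensional lemmas are postponed to Section~\ref{sec:technical}, and the passage from smooth to general convex functions to Section~\ref{sec:approx}.

\section{Notations and definitions}\label{sec:notations}

We write $\|\cdot\|$ for the Euclidean norm and $\langle\cdot,\cdot\rangle$ for both the Euclidean and the Hilbert--Schmidt scalar products. For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite, and $\log$ is defined by functional calculus. The derivative in the direction $v$ is $D_v=\langle v,\nabla\rangle$.

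Throughout, $\eps$ is a uniform random sign and $g$ a standard normal variable. The density of $\sqrt t\,g$ is $\gamma_t$, and $\gamma=\gamma_1$. For $C\succeq0$, let
\[
P_C\phi(x)=\EE[\phi(x+N(C))],
\]
so that $P_CP_B=P_{C+B}$.

We denote by $\CC$ the set of convex functions of class $C^4$ whose derivatives of orders one to four are bounded. This set is stable under the operators $P_C$. By Jensen's inequality, for any $\phi\in\CC$,
\begin{equation}\label{eq:monotone}
0\preceq B\preceq B'\quad\Longrightarrow\quad\phi\le P_B\phi\le P_{B'}\phi .
\end{equation}

Given a positive definite matrix $C$ and a vector $v$, let
\[
L(C,v)=\int_0^\infty(C+sI)^{-1}vv^T(C+sI)^{-1}\,ds ,
\]
which is the derivative of the logarithm at $C$ in the direction $vv^T$.

\section{Derivatives of smoothed convex functions}\label{sec:derivatives}

The only place where the geometry of $\RR^d$ matters is the following pointwise inequality.

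\begin{proposition}\label{pro:square}
Let $C$ be positive definite, $v\in\RR^d$, $\phi\in\CC$ and $u=P_C\phi$. Then, for any $\alpha\in\RR$,
\[
\alpha^2D_v^2u+2\alpha D_v^3u+D_v^4u+\frac43\|v\|^2\big\langle\nabla^2u,L(C,v)\big\rangle\ge0 .
\]
\end{proposition}

We first construct the matrix announced in the introduction.

\begin{lemma}\label{lem:matrix}
There exists a matrix $A$ such that
\[
AC+CA^T=vv^T\qquad\text{and}\qquad ACA^T\preceq\frac{\|v\|^2}{3}L(C,v).
\]
\end{lemma}

\begin{proof}
For $s\ge0$, let $a_s=(C+sI)^{-1}v$ and $b_s=s(C+sI)^{-2}v$, and set
\[
A=\int_0^\infty a_sb_s^T\,ds .
\]
The vector $z_s=sa_s$ goes from $0$ to $v$ as $s$ goes from $0$ to infinity, and $z_s'=C(C+sI)^{-2}v$. Hence $a_s(Cb_s)^T=z_s(z_s')^T$, and
\[
AC+CA^T=\int_0^\infty(z_sz_s^T)'\,ds=vv^T .
\]
Next, for any $\theta\in\RR^d$, the Cauchy--Schwarz inequality gives
\[
\langle\theta,ACA^T\theta\rangle=\Big\|\int_0^\infty\langle\theta,a_s\rangle\,C^{1/2}b_s\,ds\Big\|^2\le\int_0^\infty\langle\theta,a_s\rangle^2ds\int_0^\infty\langle b_s,Cb_s\rangle\,ds .
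\]
The first factor is $\langle\theta,L(C,v)\theta\rangle$. The second one equals $\|v\|^2/3$, as is seen in an eigenbasis of $C$ from the identity $\int_0^\infty\lambda s^2(\lambda+s)^{-4}ds=1/3$, valid for any $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:square}]
Let $A$ be given by Lemma~\ref{lem:matrix} and let $Y=N(C)$. For any bounded function $f$ with bounded continuous derivatives of orders one and two, Gaussian integration by parts gives
\begin{align*}
\EE[(AY)_if(x+Y)]&=\sum_k(AC)_{ik}\,\partial_kP_Cf(x),\\
\EE[(AY)_i(AY)_jf(x+Y)]&=(ACA^T)_{ij}P_Cf(x)+\sum_{k,l}(AC)_{ik}(AC)_{jl}\,\partial_k\partial_lP_Cf(x).
\end{align*}
Since the symmetric part of $AC$ is $vv^T/2$, we have $\sum_{i,k}(AC)_{ik}\partial_i\partial_k=\frac12D_v^2$. Taking $f=\partial_i\partial_j\phi$ and summing over $i$ and $j$, we obtain
\begin{multline*}
\EE\big[\big\langle\alpha v+2AY,\nabla^2\phi(x+Y)(\alpha v+2AY)\big\rangle\big]\\
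=\alpha^2D_v^2u(x)+2\alpha D_v^3u(x)+D_v^4u(x)+4\langle\nabla^2u(x),ACA^T\rangle .
\end{multline*}
The left-hand side is non-negative because $\phi$ is convex. Since $\nabla^2u\succeq0$, the bound on $ACA^T$ in Lemma~\ref{lem:matrix} concludes the proof.
\end{proof}

\section{Gaussian domination in any dimension}\label{sec:domination}

Let $(\lambda,\mu)=(5,70)$ in the general case and $(\lambda,\mu)=(1,3)$ in the case of symmetric ranges. For $R\succeq0$, let
\[
F(R)=R+\lambda I+\mu\log(I+R/\lambda).
\]
Theorem~\ref{thm:main} is obtained by iterating a bound for a single step.

\begin{proposition}\label{pro:step}
Let $R\succeq0$, $\|v\|\le1$ and $\phi\in\CC$. Let $\xi$ be a centered random variable with values in an interval of length $2$, this interval being $[-1,1]$ in the symmetric case. Then, for any $y\in\RR^d$,
\[
\EE\big[P_{F(R)}\phi(y+\xi v)\big]\le P_{F(R+vv^T)}\phi(y).
\]
\end{proposition}

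\subsection{Replacing one step by a Gaussian step}

The first lemma goes back to Eaton \cite{Eaton} in substance. It will be used again in Section~\ref{sec:sharp}.

\begin{lemma}\label{lem:peano}
There exists an even function $k$ with $0\le k\le\gamma/3$ and $\int_\RR k=1/12$ such that, for any $\psi\in C^4(\RR)$ with bounded fourth derivative,
\[
\EE[\psi(g)]-\EE[\psi(\eps)]=\int_\RR k(x)\psi^{(4)}(x)\,dx .
\]
\end{lemma}

The second one extends Hoeffding's lemma to functions whose second derivative is approximately log-convex.

\begin{lemma}\label{lem:hoeffding}
Let $\psi:\RR\to\RR$ belong to $\CC$ and let $q\ge0$ be bounded and continuous. Suppose that
\begin{equation}\label{eq:logconvex}
\forall\alpha\in\RR,\qquad\alpha^2\psi''+2\alpha\psi'''+\psi^{(4)}+q\ge0 .
\end{equation}
Then, for any centered random variable $\xi$ with values in an interval of length $2$,
\[
\EE[\psi(\xi)]\le\EE[\psi(g)]+c_0\,\EE[q(g)],\qquad c_0=\frac{e}{4\gamma(2)}<12.6 .
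\]
If the interval is $[-1,1]$, the same holds with $c_0=1/3$.
\end{lemma}

Both are proved in Section~\ref{sec:technical}. In the setting of Proposition~\ref{pro:step}, let
\[
C=R+\lambda I,\qquad L=L(C,v),\qquad u=P_{F(R)}\phi,\qquad w=P_{vv^T}u .
\]
Since $F(R)\succeq C$, both $u$ and $w$ are images under $P_C$ of functions of $\CC$. By Proposition~\ref{pro:square}, the functions
\[
\psi(x)=u(y+xv),\qquad q(x)=\frac43\langle\nabla^2u(y+xv),L\rangle
\]
satisfy (\ref{eq:logconvex}). Lemma~\ref{lem:hoeffding} then yields
\begin{equation}\label{eq:cost}
\EE[u(y+\xi v)]\le w(y)+\frac{4c_0}{3}\langle\nabla^2w(y),L\rangle .
\end{equation}

\subsection{Paying for the error with covariance}

Write $w=P_C\chi$ with $\chi\in\CC$, and let $\beta=\mu\lambda/(\lambda+1)$. Since $C\succeq\lambda I$,
\[
\tr(C^{-1}L)=\int_0^\infty\langle v,C^{-1}(C+sI)^{-2}v\rangle\,ds=\langle v,C^{-2}v\rangle\le\lambda^{-2}.
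\]
For $r\in[0,1]$, we have $(C+r\beta L)^{-1}\preceq C^{-1}$. The ratio of the density of $N(C+r\beta L)$ to that of $N(C)$ is therefore everywhere at least
\[
\det(I+r\beta C^{-1}L)^{-1/2}\ge e^{-r\beta/(2\lambda^2)} .
\]
As the function $\langle\nabla^2\chi,L\rangle$ is non-negative, the heat equation gives
\begin{equation}\label{eq:gain}
P_{\beta L}w-w=\frac\beta2\int_0^1P_{C+r\beta L}\langle\nabla^2\chi,L\rangle\,dr\ge\lambda^2\big(1-e^{-\beta/(2\lambda^2)}\big)\langle\nabla^2w,L\rangle .
\end{equation}
In the general case, the last constant is $25(1-e^{-7/6})>17>4c_0/3$. In the symmetric case, it is $1-e^{-3/4}>4/9=4c_0/3$. Combining (\ref{eq:cost}) and (\ref{eq:gain}), we get
\begin{equation}\label{eq:paid}
\EE[u(y+\xi v)]\le P_{\beta L}w(y)=P_{F(R)+vv^T+\beta L}\phi(y).
\end{equation}

Now, with $a_s=(C+sI)^{-1}v$, the integral representation of the logarithm and the Sherman--Morrison formula give
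\begin{align*}
\log(C+vv^T)-\log C&=\int_0^\infty\big[(C+sI)^{-1}-(C+sI+vv^T)^{-1}\big]ds\\
&=\int_0^\infty\frac{a_sa_s^T}{1+\langle v,a_s\rangle}\,ds\succeq\frac{\lambda}{\lambda+1}L ,
\end{align*}
because $\langle v,a_s\rangle\le1/\lambda$. Thus $F(R)+vv^T+\beta L\preceq F(R+vv^T)$, and Proposition~\ref{pro:step} follows from (\ref{eq:paid}) and (\ref{eq:monotone}).

\subsection{Iteration along the martingale}\label{sec:iteration}

Let $\phi\in\CC$ and, for $0\le j\le n$, let
\[
M_j=\sum_{i\le j}\xi_iv_i,\qquad R_j=\Sigma-\sum_{i\le j}v_iv_i^T,\qquad U_j=P_{F(R_j)}\phi(M_j).
\]
For $j\ge1$, the matrix $R_j$ is positive semidefinite and $\FF_{j-1}$-measurable, and $R_j+v_jv_j^T=R_{j-1}$. Applying Proposition~\ref{pro:step} to the conditional law of $\xi_j$ given $\FF_{j-1}$ shows that $\EE[U_j\mid\FF_{j-1}]\le U_{j-1}$. Since $\phi(M)\le U_n$ by (\ref{eq:monotone}),
\begin{equation}\label{eq:smooth}
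\EE[\phi(M)]\le\EE[U_n]\le U_0=\EE[\phi(N(F(\Sigma)))] .
\end{equation}
Section~\ref{sec:approx} extends this inequality to all convex functions, which proves Theorem~\ref{thm:main}.

\section{The exact logarithmic term in dimension one}\label{sec:sharp}

We now take $d=1$ and prove Theorem~\ref{thm:sharp}. For centered real variables, the convex order can be tested on the functions $x\mapsto(x-a)_+$. Let $u_t(y)=\EE[(y+\sqrt t\,g)_+]$. Writing $z=y/\sqrt t$, we have
\[
\partial_tu_t=\tfrac12\gamma_t,\qquad u_t''=\gamma_t,\qquad u_t^{(4)}(y)=t^{-3/2}(z^2-1)\gamma(z).
\]
By Lemma~\ref{lem:peano}, a unit step does better than a Gaussian one roughly when $|z|<1$. This accounts for the constant, since $(z\gamma(z))'=(1-z^2)\gamma(z)$ gives
\begin{equation}\label{eq:kappa}
\frac1{12}\,\EE[(1-g^2)_+]=\frac{\gamma(1)}{6}=\frac\kappa2 .
\end{equation}

Both bounds are obtained by adding a source term to the heat equation. Given a smooth function $H$ which is constant outside of a bounded interval, let
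\[
h_r(y)=r^{-1}\gamma_r(y)H(y/\sqrt r).
\]
In this section, $c$ denotes a finite constant depending only on $H$.

\begin{lemma}\label{lem:source}
Let $1\le r\le t$ and $z=y/\sqrt t$. Then
\begin{equation}\label{eq:bridge}
P_{t-r}h_r(y)=r^{-1}\gamma_t(y)\,\EE\Big[H\Big(\frac{\sqrt r\,y}{t}+\sqrt{1-r/t}\;g\Big)\Big]
\end{equation}
and, for $j\le4$,
\begin{equation}\label{eq:twosided}
\big|(P_{t-r}h_r)^{(j)}(y)\big|\le c\,r^{-1}t^{-j/2}(1+z^4)\gamma_t(y).
\end{equation}
If $H$ is the sum of a non-negative constant and of a non-negative function supported in $[-2,2]$, then, for $j\in\{2,4\}$,
\begin{equation}\label{eq:onesided}
(P_{t-r}h_r)^{(j)}(y)\ge-c\,r^{-1}t^{-j/2}\gamma_t(y).
\end{equation}
\end{lemma}

We also note that, since $H$ is Lipschitz,
\begin{equation}\label{eq:lipschitz}
\big|\EE[H(\sqrt{1-r/t}\;g)]-\EE[H(g)]\big|\le c\,r/t .
\end{equation}

\subsection{Upper bound}

Fix $\eta\in(0,1)$. Let $H_0$ be smooth, even, non-increasing on $[0,\infty)$, supported in $[-2,2]$ and such that
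\[
\tfrac1{12}(1-z^2)_+\le H_0(z)\le\tfrac1{12}(1-z^2)_++\eta .
\]
Take $H=H_0+\eta$. For a large $K$ depending only on $H$, and for $t\ge K$, let
\[
W_t=u_t+\int_K^tP_{t-r}h_r\,dr .
\]
By (\ref{eq:onesided}), with $\delta_t=c\,t^{-1}\log t$, we have
\[
W_t''\ge(1-\delta_t)\gamma_t,\qquad-W_t^{(4)}(y)\le t^{-3/2}G_t(y/\sqrt t),
\]
where $G_t(z)=(1+\delta_t-z^2)_+\gamma(z)$. We take $K$ large enough for $\delta_t\le1$ to hold when $t\ge K$. Then $W_t$ is convex, and $G_t$ is bounded by $1$ and supported in $[-2,2]$.

We claim that, if $K$ is large enough, then for all $t\ge K$, $0\le s\le1$ and $y\in\RR$,
\begin{equation}\label{eq:super}
\EE[W_t(y+s\eps)]\le W_{t+s^2}(y).
\end{equation}
Let $z=y/\sqrt t$. By Lemma~\ref{lem:peano} and the definition of $W$,
\begin{align*}
\EE[W_t(y+s\eps)]-P_{s^2}W_t(y)&\le E_1:=s^2t^{-3/2}\int_\RR k(x)\,G_t\Big(z+\frac{sx}{\sqrt t}\Big)dx,\\
W_{t+s^2}(y)-P_{s^2}W_t(y)&=E_2:=\int_t^{t+s^2}P_{t+s^2-r}h_r(y)\,dr .
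\end{align*}
It is thus enough to check that $E_1\le E_2$.

Suppose first that $|z|\le3$. The functions $(1-z^2)_+\gamma(z)$ and $\gamma H$ are Lipschitz, and $h_r(y)=r^{-3/2}(\gamma H)(y/\sqrt r)$. Therefore, uniformly in $s$ and $z$ as $t\to\infty$,
\[
E_1\le s^2t^{-3/2}\Big(\tfrac1{12}(1-z^2)_+\gamma(z)+o(1)\Big),\qquad E_2=s^2t^{-3/2}\big(\gamma(z)H(z)+o(1)\big).
\]
The second main term exceeds the first one by at least $\eta\gamma(3)$, so $E_1\le E_2$ for large $t$.

Suppose now that $|z|>3$. The integrand in $E_1$ vanishes unless $|x|\ge(|z|-2)\sqrt t\ge|z|\sqrt t/3$. Using $k\le\gamma/3$ for $E_1$ and $H\ge\eta$ for $E_2$, we get
\[
E_1\le s^2t^{-3/2}e^{-z^2t/18},\qquad E_2\ge\frac{\eta s^2}{t+1}\gamma_{t+s^2}(y)\ge\eta s^2(t+1)^{-3/2}\gamma(z).
\]
Again $E_1\le E_2$ for large $t$, uniformly in $|z|>3$. This proves (\ref{eq:super}).

Since $W_t$ is convex, (\ref{eq:super}) remains true when $\eps$ is replaced by any centered variable with values in $[-1,1]$. Moreover $W_t(y)\ge y_+$. Arguing as in Section~\ref{sec:iteration}, we find that any martingale in the definition of $\tau(T)$ satisfies
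\[
\forall a\in\RR,\qquad\EE[(M-a)_+]\le W_t(-a),\qquad t=K+T .
\]

As $H$ is even and non-increasing on $[0,\infty)$, the expectation in (\ref{eq:bridge}) is largest for $y=0$. By (\ref{eq:lipschitz}), it follows that
\[
W_t-u_t\le\big(\EE[H(g)]\log t+c\big)\gamma_t .
\]
On the other hand, for any $\delta>0$,
\[
u_{t+\delta}-u_t=\frac12\int_0^\delta\gamma_{t+r}\,dr\ge\frac\delta2\Big(1+\frac\delta t\Big)^{-1/2}\gamma_t .
\]
Hence $W_t\le u_{t+\delta}$ for $\delta=(2\EE[H(g)]+\eta)\log t$ and $t$ large enough. By (\ref{eq:kappa}), $2\EE[H(g)]\le\kappa+4\eta$, and so
\[
\tau(T)\le T+K+(\kappa+5\eta)\log(K+T)
\]
for all large $T$. Since $\eta$ is arbitrary, this is the upper bound of Theorem~\ref{thm:sharp}.

\subsection{Lower bound}

The construction selects the law of each step according to the current position, an idea used by Bolthausen \cite{Bolthausen} for the martingale Central Limit Theorem. As $\tau$ is non-decreasing, we may assume that $T$ is an integer.

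Fix $\eta\in(0,1)$. By (\ref{eq:kappa}), we can find $b<1$, $\eta'>0$ and a smooth function $H\ge0$ supported in $[-b,b]$ such that
\[
H(z)\le\tfrac1{12}(1-z^2)-\eta'\ \text{ on }[-b,b],\qquad2\EE[H(g)]\ge\kappa-\eta .
\]
For a large integer $K$ and integers $t\ge K$, we now let
\[
W_t=u_t+\sum_{r=K+1}^tP_{t-r}h_r ,
\]
so that $W_K=u_K$ and $W_{t+1}=P_1W_t+h_{t+1}$. By (\ref{eq:twosided}),
\[
\sup_\RR\big|W_t^{(4)}-u_t^{(4)}\big|\le c\,t^{-5/2}\log t .
\]

If $z=y/\sqrt{t+1}$ belongs to $[-b,b]$, then Lemma~\ref{lem:peano} gives, uniformly as $t\to\infty$,
\[
\EE[W_t(y+\eps)]-P_1W_t(y)=t^{-3/2}\Big(\tfrac1{12}(1-z^2)\gamma(z)+o(1)\Big).
\]
For $K$ large enough, this is at least $h_{t+1}(y)=(t+1)^{-3/2}\gamma(z)H(z)$. Therefore
\begin{equation}\label{eq:inside}
\EE[W_t(y+\eps)]\ge W_{t+1}(y)\qquad\text{if }|y|\le b\sqrt{t+1}.
\end{equation}

Otherwise $h_{t+1}(y)=0$. Let $S_m$ be a sum of $m$ independent signs divided by $\sqrt m$. Applying Lemma~\ref{lem:peano} to each of these signs in turn, we obtain
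\begin{equation}\label{eq:outside}
\EE[W_t(y+S_m)]\ge W_{t+1}(y)-\frac{c}{m\,t^{3/2}}\qquad\text{if }|y|>b\sqrt{t+1}.
\end{equation}

We define a martingale started at $0$ as follows. For $t=T-1,\dots,K$, we add a sign if the current position $y$ satisfies $|y|\le b\sqrt{t+1}$, and a copy of $S_m$ otherwise. We then add $K$ further copies of $S_m$, and call $M^{(m)}$ the final value. After padding with null steps, this is a martingale with symmetric ranges, $|v_k|\le1$ and $\sum_kv_k^2=T$.

By (\ref{eq:inside}) and (\ref{eq:outside}), the position $Y$ before the last $K$ blocks satisfies $\EE[u_K(Y)]\ge W_T(0)-c/m$. By the Central Limit Theorem and uniform integrability, the sum of the last $K$ blocks converges to $N(K)$ in the Wasserstein distance of order one as $m\to\infty$. Thus
\[
\liminf_{m\to\infty}\EE\big[M^{(m)}_+\big]\ge W_T(0).
\]
Since $\EE[N(\tau)_+]=\sqrt{\tau/2\pi}$, we deduce from (\ref{eq:bridge}) and (\ref{eq:lipschitz}) that, as $T\to\infty$,
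\[
\sqrt{\tau(T)}\ge\sqrt{2\pi}\,W_T(0)=\sqrt T+\frac{\EE[H(g)]\log T+O(1)}{\sqrt T}.
\]
Squaring gives $\tau(T)\ge T+(\kappa-\eta)\log T+O(1)$, which completes the proof of Theorem~\ref{thm:sharp}.

\section{Comparison of Rademacher and Gaussian sums}\label{sec:rademacher}

We place ourselves in the setting of Corollary~\ref{cor:leverage}. The vectors $\tilde v_k=(\ell\Sigma)^{-1/2}v_k$ have norm at most one and satisfy $\sum_k\tilde v_k\tilde v_k^T=\ell^{-1}I$. By Theorem~\ref{thm:main},
\[
\sum_k\eps_k\tilde v_k\cx N\big((\ell^{-1}+1+3\log(1+\ell^{-1}))I\big).
\]
The convex order is preserved by linear maps, and applying $(\ell\Sigma)^{1/2}$ yields the upper bound on $\Lambda$.

Conversely, suppose that $\sum_k\eps_kv_k\cx N(\lambda\Sigma)$. Let $i$ be an index at which $\ell$ is attained, let $\theta=\Sigma^{-1}v_i/\sqrt\ell$ and let $a_k=\langle\theta,v_k\rangle$. Then $\sum_ka_k^2=1$ and $a_i^2=\ell$. Comparing variances gives $\lambda\ge1$. Testing the convex function $x\mapsto\frac12\langle\theta,x\rangle^2-\cos\langle\theta,x\rangle$ gives
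\[
e^{-1/2}-\prod_k\cos a_k\le\frac{\lambda-1}{2}+e^{-1/2}-e^{-\lambda/2}\le\frac{1+e^{-1/2}}{2}(\lambda-1).
\]
For $|a|\le1$, we have $0<\cos a\le e^{-a^2/2-a^4/12}$. With $x=\frac1{12}\sum_ka_k^4\le\frac1{12}$, the left-hand side is thus at least $e^{-1/2}(1-e^{-x})\ge\frac{23}{24}e^{-1/2}x$. Consequently,
\[
\lambda-1\ge\frac1{20}\sum_ka_k^4\ge\frac{\ell^2}{20},
\]
and Corollary~\ref{cor:leverage} is proved. When the family $(v_k)$ consists of $m$ copies of each vector of a basis, we have $\sum_ka_k^4=1/m=\ell$, so that $\Lambda\ge1+\ell/20$.

\section{Technical results}\label{sec:technical}

\subsection{Proof of Lemma~\ref{lem:peano}}

The variables $g$ and $\eps$ are symmetric and have the same first three moments. Taylor's formula at $0$ with integral remainder therefore gives the identity, with
\[
k(x)=\frac16\Big(\EE[(g-|x|)_+^3]-\EE[(\eps-|x|)_+^3]\Big).
\]
Taking $\psi(x)=x^4$ shows that $\int_\RR k=1/12$. For $x\ge0$, the function $f(t)=\frac12(\sqrt t-x)_+^3$ is convex on $[0,\infty)$, so that $6k(x)=\EE[f(g^2)]-f(1)\ge0$ by Jensen's inequality. Finally, for $x\ge0$,
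\[
6k(x)\le\gamma(x)\int_0^\infty w^3e^{-xw-w^2/2}\,dw\le2\gamma(x).
\]

\subsection{Proof of Lemma~\ref{lem:hoeffding}}

As $\psi$ is convex, we may assume that $\xi$ only takes the two endpoints of the interval as values. If the interval is $[-1,1]$, then $\xi$ is a sign. Taking $\alpha=0$ in (\ref{eq:logconvex}) gives $\psi^{(4)}\ge-q$, and the result follows from Lemma~\ref{lem:peano}.

In general, there exists $p\in[0,1]$ such that $\xi=b:=2(1-p)$ with probability $p$ and $\xi=a:=-2p$ otherwise. We first show that, if $\rho\ge0$ is of class $C^2$, $\tilde q\ge0$ is continuous and $\alpha^2\rho+2\alpha\rho'+\rho''+\tilde q\ge0$ on $[a,b]$ for all $\alpha$, then
\begin{equation}\label{eq:twopoint}
2p(1-p)\int_a^b\rho\le p\rho(b)+(1-p)\rho(a)+e\int_a^b\tilde q .
\end{equation}
For $x\in[a,b]$, let $Q(x)=\int_a^be^{|x-y|/2}\tilde q(y)\,dy$. Then $0\le Q\le e\int_a^b\tilde q$ and
\[
\alpha^2Q(x)+2\alpha Q'(x)+Q''(x)-\tilde q(x)=\int_a^b\Big(\alpha+\frac{\operatorname{sign}(x-y)}{2}\Big)^2e^{|x-y|/2}\tilde q(y)\,dy\ge0 .
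\]
For $\delta>0$, the positive function $f=\rho+Q+\delta$ thus satisfies $\alpha^2f+2\alpha f'+f''\ge0$ for all $\alpha$. This means that $(f')^2\le ff''$, so $f$ is log-convex. Writing $f(a)=me^{-2x}$ and $f(b)=me^{2x}$, we get
\[
\frac12\int_a^bf\le m\,\frac{\sinh2x}{2x}\le m\cosh^2x=\frac14\Big(\sqrt{f(a)}+\sqrt{f(b)}\Big)^2 .
\]
Moreover,
\[
pf(b)+(1-p)f(a)-p(1-p)\Big(\sqrt{f(a)}+\sqrt{f(b)}\Big)^2=\Big(p\sqrt{f(b)}-(1-p)\sqrt{f(a)}\Big)^2\ge0 .
\]
Hence $2p(1-p)\int_a^bf\le pf(b)+(1-p)f(a)$, and (\ref{eq:twopoint}) follows by letting $\delta$ go to zero.

We now interpolate along the Ornstein--Uhlenbeck semigroup. Taking $g$ independent of $\xi$, let $J(t)=\EE[\psi(\sqrt{1-t}\,\xi+\sqrt t\,g)]$ and, for $t\in(0,1)$,
\[
\rho_t(x)=\psi''(\sqrt{1-t}\,x+\sqrt t\,g),\qquad q_t(x)=(1-t)\,q(\sqrt{1-t}\,x+\sqrt t\,g).
\]
By (\ref{eq:logconvex}), the pair $(\rho_t,q_t)$ satisfies the assumption of (\ref{eq:twopoint}) for every value of $g$. Gaussian integration by parts and the identity $\EE[\xi f(\xi)]=2p(1-p)(f(b)-f(a))$, valid for any function $f$, yield
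\[
J'(t)=\frac12\,\EE\Big[p\rho_t(b)+(1-p)\rho_t(a)-2p(1-p)\int_a^b\rho_t\Big]\ge-\frac e2\,\EE\Big[\int_a^bq_t\Big].
\]
Since $[a,b]\subset[-2,2]$,
\[
\EE\Big[\int_a^bq_t\Big]\le\frac1{\gamma(2)}\,\EE\Big[\int_\RR q_t(x)\gamma(x)\,dx\Big]=\frac{1-t}{\gamma(2)}\,\EE[q(g)] .
\]
Integrating over $t\in(0,1)$ gives $J(1)-J(0)\ge-\frac{e}{4\gamma(2)}\EE[q(g)]$, as claimed.

\subsection{Proof of Lemma~\ref{lem:source}}

If $B$ is a Brownian motion, then $P_{t-r}h_r(y)=r^{-1}\gamma_t(y)\,\EE[H(B_r/\sqrt r)\mid B_t=y]$, which is (\ref{eq:bridge}). The derivative of order $i$ with respect to $y$ of the expectation in (\ref{eq:bridge}) is bounded by $(\sqrt r/t)^i\sup|H^{(i)}|\le c\,t^{-i/2}$. Since $|\gamma_t^{(i)}(y)|\le c\,t^{-i/2}(1+z^4)\gamma_t(y)$ for $i\le4$, Leibniz's rule gives (\ref{eq:twosided}).

For $|y|\le5\sqrt t$, (\ref{eq:onesided}) is a consequence of (\ref{eq:twosided}). For $|y|>5\sqrt t$, the derivatives in question are non-negative. Indeed, for $j\in\{2,4\}$, we have $\gamma_s^{(j)}(x)\ge0$ whenever $|x|\ge3\sqrt s$. The constant part of $H$ contributes a non-negative multiple of $\gamma_t^{(j)}(y)$. The other part contributes the integral of $\gamma_{t-r}^{(j)}(y-x)$ against a non-negative function of $x$ supported in $[-2\sqrt r,2\sqrt r]$, on which $|y-x|\ge3\sqrt t$. When $r=t$, this second contribution is zero.

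\section{Approximation arguments}\label{sec:approx}

It remains to extend (\ref{eq:smooth}) to an arbitrary convex function $\phi:\RR^d\to\RR$. If $\phi$ is Lipschitz, then $P_{\delta I}\phi$ belongs to $\CC$ for any $\delta>0$ and converges uniformly to $\phi$ as $\delta$ goes to zero, so (\ref{eq:smooth}) holds for $\phi$.

In general, $\phi$ is the supremum of a sequence of affine functions $(l_i)_{i\ge1}$. The functions $\phi_m=\max_{i\le m}l_i$ are convex and Lipschitz, and they increase to $\phi$. They are bounded below by $l_1$, which is integrable under the laws of both $M$ and $N(F(\Sigma))$. By monotone convergence,
\[
\EE[\phi(M)]=\lim_{m\to\infty}\EE[\phi_m(M)]\le\lim_{m\to\infty}\EE[\phi_m(N(F(\Sigma)))]=\EE[\phi(N(F(\Sigma)))],
\]
where the right-hand side may be infinite. The proof of Theorem~\ref{thm:main} is complete.

\end{document}
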